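\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Tricritical point of bosons in a shaken optical lattice beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the point where the Mott insulator, the normal superfluid, and the $Z_2$-symmetry-breaking superfluid meet at the tip of a Mott lobe. In a controlled limit of a three-dimensional extended Bose-Hubbard model, we show that this point survives quantum fluctuations but is not particle-hole symmetric. Particles and holes acquire different masses, and the asymmetry $\gamma$ is a marginal coupling that earlier effective theories omit. We obtain its two-loop flow in closed form. Particle-hole symmetry emerges at low energy when $|\gamma|$ is below a threshold, which is $0.967$ at this order and marks a new asymmetric fixed point. An independent $1/N$ expansion directly in three dimensions confirms that a small asymmetry is irrelevant, with eigenvalue $-4\sqrt3/(81\pi N)$. The decay is so slow that the unequal masses persist in the excitation spectra at accessible energies.
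\end{abstract}

\maketitle

\section{introduction}

Resonant shaking of an optical lattice mixes Bloch bands and reshapes the dispersion of the atoms. Above a threshold amplitude the band minimum splits in two, and a condensate chooses one of the two minima \cite{chin}. Together with the Mott transition \cite{bhm}, this gives three phases: a Mott insulator (MI), a normal superfluid (NSF), and a $Z_2$-symmetry-breaking superfluid ($Z_2$SF). They meet where the dispersion along the shaking axis is quartic. We follow earlier work in calling this point tricritical. In statistical mechanics it is a Lifshitz point \cite{hls}.

Zheng \textit{et al.} \cite{zheng} proposed an effective theory for this point. Assuming particle-hole symmetry, they found the one-loop exponent $\nu=5/9$ in three dimensions. Shaking along two axes \cite{mlz}, density-driven transitions with quartic dispersion \cite{wu}, and related one-dimensional lattices \cite{greschner,strater} have also been studied. Miao \cite{miao} asked whether a lattice model contains the symmetric point. Using mean-field theory and the random-phase approximation (RPA) for a Bose-Hubbard model with next-nearest-neighbor (NNN) hopping, Miao showed that the tricritical point can be moved to the tip of a lobe, and identified it with the point of Ref.~\cite{zheng}.

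This identification needs a further argument. Tuning to the tip removes only the term $\propto\omega$ from the inverse Green's function. At an ordinary tip this is enough, because all other terms odd in the frequency $\omega$ are irrelevant by power counting. At the tricritical point $\omega\sim k^2$, where $k$ is the momentum along the shaking axis, so the odd term $\omega k^2$ is as large as $\omega^2$ and $k^4$. It is absent from Refs.~\cite{zheng,miao} and from the two-loop, large-$N$, and nonperturbative theories of classical Lifshitz points \cite{sak,mc,ds,spd,polsi}. Such a term can matter: Diehl, Shpot, and Zia found that another marginal term, cubic anisotropy, destabilizes multiaxial Lifshitz points \cite{dsz}.

In this paper we first establish the tip tricritical point beyond mean-field theory, for weak hopping along the shaking axis and large transverse coordination number. We compute the $\omega k^2$ term and show that the model of Ref.~\cite{miao} generates it at every filling. We then derive its renormalization-group flow in two independent expansions, which determines when the lattice model belongs to the universality class of Ref.~\cite{zheng}. Finally, we describe the signatures of the asymmetry in the excitation spectra.

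\section{phase diagram beyond mean field}

We take the static description of the shaken band from Ref.~\cite{miao} and couple the chains into a three-dimensional lattice:
\begin{align}
H&=\sum_i\Big[\frac U2 n_i(n_i-1)-\mu n_i\Big]
-\frac Jz\sum_{(i,j)_\perp}a_i^\dagger a_j \notag\\
&\quad-\sum_{\langle i,j\rangle}a_i^\dagger
\big[t_1+t'(n_i+n_j-2n+1)\big]a_j \notag\\
&\quad+t_2\sum_{\langle\langle i,j\rangle\rangle}a_i^\dagger a_j .
\label{H}
\end{align}
The sums run over ordered pairs. The pairs $\langle i,j\rangle$ and $\langle\langle i,j\rangle\rangle$ are nearest and next-nearest neighbors along the shaking axis $x$, and $t_2>0$. Each site is also coupled to the $z$ closest sites in its transverse plane. The integer $n\ge1$ is the filling of the lobe. We allow for density-assisted hopping $t'$, the leading off-site part of the contact interaction \cite{dutta}. The model of Ref.~\cite{miao} is a single chain with $t'=0$. We set $U$, $\hbar$, and the lattice constant to one, and define
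\begin{equation}
s=\sqrt{n(n+1)},\qquad J_0=2n+1-2s .
\end{equation}

Let $\Gamma(k,\bm q,\omega)$ be minus the inverse Green's function of the MI at zero temperature, with $\bm q$ the transverse momentum. Number conservation implies that $\omega$ and $\mu$ enter only through
\begin{equation}
\zeta=\omega+\mu+1 .
\end{equation}
At $k=\bm q=\omega=0$ define
\begin{equation}
r=\Gamma,\qquad K=\partial_\omega\Gamma,\qquad
\rho=\tfrac12\partial_k^2\Gamma .
\label{rKrho}
\end{equation}
The lobe boundary is $r=0$. Its tip has in addition $K=\partial_\mu r=0$, and the tip is tricritical if $\rho=0$ as well.

We first let $z\to\infty$ at fixed $J$. Diagrams with a transverse loop then vanish, and the mean-field treatment of the coupling between chains \cite{sip} is exact:
\begin{equation}
\Gamma=\Gamma_{\rm chain}(k,\omega)-J(\bm q).
\end{equation}
Here $J(\bm q)$ is the Fourier transform of the transverse hopping, with maximum $J(0)=J$. Fluctuations within a chain are kept. For small $\bar t=\max(|t_1|,t_2,|t'|)$ an isolated chain is deep in its gapped phase. Thus $\Gamma_{\rm chain}$ has a regular expansion in hopping lines that join single-site cumulants \cite{metzner,fkkkt}. We assume $|t'|\lesssim\sqrt{t_2}\ll1$, so that $\bar t^{\,3}\ll t_2$.

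The tree diagrams give the RPA. They involve only the transitions $n\to n\pm1$, whose amplitudes form the vector $v=(\sqrt{n+1},\sqrt n)^T$. Particles hop with $t_1+t'$, holes hop with $t_1-t'$, and pairs are created with $t_1$. Hence $\Gamma_{\rm RPA}^{-1}=v^TM^{-1}v$, where
\begin{align}
M_{11}&=n+1-\zeta+(n+1)(e+e'),\notag\\
M_{22}&=\zeta-n+n(e-e'),\quad M_{12}=M_{21}=se,
\end{align}
with $e=-2t_1\cos k+2t_2\cos2k-J(\bm q)$ and $e'=-2t'\cos k$. Since $v^TM^{-1}v=\zeta/\det M$,
\begin{equation}
\Gamma_{\rm RPA}=e+J_0(1+e')-\frac{[\zeta-s(1+e')]^2}{\zeta}.
\label{rpa}
\end{equation}
In this approximation $r=K=\rho=0$ at
\begin{align}
\mu&=s(1-2t')-1,\qquad J=J_0-6t_2,\notag\\
t_1&=4t_2-J_0t',
\label{tip0}
\end{align}
and there
\begin{align}
\Gamma_{\rm RPA}&=4t_2(1-\cos k)^2+J-J(\bm q)\notag\\
&\quad-[\omega-2st'(1-\cos k)]^2/\zeta .
\label{rpatip}
\end{align}
For $t'=J=0$, Eq.~(\ref{tip0}) is the point found in Ref.~\cite{miao}. For $t'=0$, Eq.~(\ref{rpa}) is a function of momentum plus a function of frequency. This is why no $\omega k^2$ term appeared there.

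Now consider diagrams that cannot be split by cutting one hopping line. If the two external legs sit on different vertices, one unit of charge flows between them. Every cut separating these vertices is therefore crossed by an odd number of lines, and this number is at least three. At third order the only such diagram is a triple line on one bond. Thus
\begin{align}
\Gamma&=\Gamma_{\rm RPA}+\Sigma(\zeta)
-2f(\zeta)\,(t_1^3\cos k-t_2^3\cos2k)\notag\\
&\quad+O(\bar t^{\,4},\,t'\bar t^{\,2}),
\label{third}
\end{align}
where $\Sigma=O(\bar t^{\,2})$ does not depend on $k$.

Third-order Green's functions have been computed for unfrustrated lattices \cite{fkkkt}. Here we need only $f$, which follows from two sites joined by a hopping $t$. Let $G_+=g_0+tG_1+t^2G_2+t^3G_3+\cdots$ be the Green's function of $a_+=(a_1+a_2)/\sqrt2$. Then $f$ is the coefficient of $t^3$ in $1/G_+$.

Denote by $|j,l\rangle$ the normalized symmetric state with occupations $n+j$ and $n+l$. The ground state has energy shift $-2s^2t^2+O(t^4)$. To the order needed it is proportional to $|0,0\rangle+c_1|1,-1\rangle+c_2|2,-2\rangle$, with
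\begin{equation}
c_1=\sqrt2\,st\Big[1-\frac{7s^2+2}{4}t^2\Big],\quad
c_2=\frac t4\sqrt{s^2-2}\,c_1 .
\end{equation}
Acting on the normalized state, $a_+^\dagger$ gives amplitudes $v_A$ on $|1,0\rangle$ and $v_B$ on $|2,-1\rangle$. These two states are coupled by $V=-t\sqrt{n(n+2)}$. Through order $t^3$,
\begin{align}
\frac{v_A^2}{n+1}&=1+2nt-n(n+2)t^2-\frac n2(15s^2+2)t^3,\notag\\
v_B^2&=s^2(n+2)t^2\big[1+(n-1)t/2\big],\notag\\
Vv_Av_B&=-s^2(n+2)t^2\big[1+(5n-1)t/4\big].
\end{align}
Other states first contribute at order $t^4$. Introduce
\begin{align}
p&=(\zeta-n-1)^{-1},& h&=(\zeta-n)^{-1},\notag\\
\beta&=(\zeta-n-3)^{-1},& \bar\beta&=(\zeta-n+2)^{-1}.
\end{align}
The particle part of $G_+$ is
\begin{equation}
\beta v_B^2+\frac{v_A^2+2\beta Vv_Av_B}
{p^{-1}+(n+1)t-2s^2t^2-\beta V^2}.
\end{equation}
The substitution $(n,\zeta,t)\to(-n-1,-\zeta,-t)$ exchanges particle and hole matrix elements and energy denominators, and turns this expression into minus the hole part. Expanding and adding the two parts gives $g_0=(n+1)p-nh$, $G_1=-g_0^2$, and
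\begin{align}
G_2&=(n+1)^3p^3-n^3h^3\notag\\
&\quad+s^2\big[(n+2)\beta p^2-(n-1)\bar\beta h^2\big],\notag\\
G_3&=s^2(7s^2+2)\big[h-p+(p^2+h^2)/2\big]\notag\\
&\quad-s^4(p^3-h^3)-(n+1)^4p^4-n^4h^4 .
\end{align}
Inverting the series, $f=(g_0^4-2g_0G_2-G_3)/g_0^2$. With $p-h=ph$ and $g_0=\zeta ph$ this becomes
\begin{align}
\frac{\zeta^2f}{s^2}&=\frac32s^2-1+(s^2-2\zeta^2)ph\notag\\
&\quad-2\zeta\Big[(n+2)\beta\frac ph-(n-1)\bar\beta\frac hp\Big].
\end{align}
The poles at $\zeta=n$ and $\zeta=n+1$ cancel, which leaves $f=3s^2\Phi/\zeta^2$ with
\begin{align}
\Phi(\zeta)&=\frac{(n+3)(n-2)}2+\frac{(n+2)(n+3)}{n+3-\zeta}\notag\\
&\quad+\frac{(n-1)(n-2)}{\zeta-n+2}.
\label{Phi}
\end{align}
As a check,
\begin{equation}
(n+1)f(n+1)=nf(n)=2n(n+1)(2n+1).
\label{fpoles}
\end{equation}
This reproduces the terms linear in the coordination number in the third-order particle and hole energies of Ref.~\cite{fm}.

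We will need the sign of $f'(s)=3[\Phi'(s)-2\Phi(s)/s]$. Since $0<s-n<1/2$, bounding each denominator in Eq.~(\ref{Phi}) gives
\begin{align}
\Phi'(s)&<\tfrac{16}{25}(2n+1)<2s,\notag\\
\Phi(s)&>\tfrac1{30}(37n^2+29n-6)\ge s^2 .
\end{align}
Hence $f'(s)<0$ for every $n\ge1$. For $n=1$, $f(s)\simeq7.92$ and $f'(s)\simeq-5.82$.

We can now solve $r=K=\rho=0$ with all chain diagrams included. At $t_1=t_2=t'=0$ the solution is $J=J_0$, $\mu=s-1$. Small changes of $(J,\mu,t_1)$ about it give
\begin{equation}
r=-\delta J-2t_1,\qquad K=-2\,\delta\mu/s,\qquad \rho=t_1 .
\label{jac}
\end{equation}
This linear map is invertible. By the implicit function theorem there is a unique nearby solution for all small $t_2$ and $t'$. For $t'=0$, Eq.~(\ref{third}) places it at
\begin{equation}
t_1/t_2=4-60f(s)\,t_2^2+O(t_2^3).
\label{shift}
\end{equation}

At this solution the static function is
\begin{equation}
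\Gamma(k,0,0)=\big[4(t_2-st'^2)+O(\bar t^{\,3})\big](1-\cos k)^2 .
\label{static}
\end{equation}
The error is uniform in $k$, because the remainder is smooth and vanishes as $k^4$ by construction. When the bracket is positive, no other momentum is unstable.

The quartic Landau coefficient is positive too. At $\bar t=0$ it has the sign of the fourth-order energy of one site in a field \cite{oosten},
\begin{equation}
\frac{n+1}{\Delta_p^2}\Big[\chi-\frac{n+2}{2\Delta_p+1}\Big]
+\frac n{\Delta_h^2}\Big[\chi-\frac{n-1}{2\Delta_h+1}\Big],
\end{equation}
where $\Delta_p=n-\mu$, $\Delta_h=1-\Delta_p$, and $\chi=(n+1)/\Delta_p+n/\Delta_h$. Both brackets are positive, since $\chi>2n+1\ge n+2$, and the sign persists at small $\bar t$. At fixed mean-square order parameter, a single plane wave minimizes both the quadratic and the quartic term. The ordered phase is thus the NSF for $\rho>0$ and the $Z_2$SF for $\rho<0$, and the three phases meet at the tip.

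Near this point
\begin{equation}
\Gamma\simeq-a\omega^2+2c\,\omega k^2+\sigma k^4+bq^2 .
\end{equation}
To leading order, Eqs.~(\ref{rpatip}) and (\ref{third}) give $a=1/s$, $\sigma=t_2-st'^2$, and $c=t'+30f'(s)t_2^3$. One combination of the coefficients is unchanged by rescaling the field and the coordinates:
\begin{equation}
\gamma\equiv\frac{c}{\sqrt{a\sigma+c^2}}
\simeq\sqrt{\frac s{t_2}}\,\big[t'+30f'(s)\,t_2^3\big].
\label{gamma}
\end{equation}
Each term has relative corrections $O(\bar t)$. Particle-hole symmetry requires $\gamma=0$, and the stability condition from Eq.~(\ref{static}) is $|\gamma|<1$.

For $t'=0$ the tip tricritical point therefore exists, and $\gamma$ is nonzero at every filling. For $n=1$, $\gamma\simeq-208\,t_2^{5/2}$. Density-assisted hopping of order $\sqrt{t_2}$ gives $\gamma$ of order one, and for $|\gamma|>1$ the MI becomes unstable before the point is reached. As a rough estimate outside the controlled limit, take the cubic lattice, $z=4$, with $J/z=t_1$ and $n=1$. Then $t_2\simeq0.008$, and $\gamma$ is about $-10^{-3}$ for $t'=0$ and about $0.1$ for $t'=0.01$.

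\section{critical behavior}

We now restore a large but finite $z$. Modes above a fixed small energy can be integrated out perturbatively, since each transverse loop carries a factor $1/z$. With the Matsubara frequency $\Omega=-i\omega$, the remaining action is
\begin{align}
S&=\int\Big[\psi^\dagger\Gamma\psi+\frac u2(\psi^\dagger\psi)^2\Big],\notag\\
\Gamma&=r+iK\Omega+\rho k^2\notag\\
&\quad+a\Omega^2+bq^2+2ic\,\Omega k^2+\sigma k^4 .
\label{action}
\end{align}
As $z\to\infty$, $\gamma$ tends to the value found above. The dimensionless interaction is positive and of order $1/z$, because $b\propto z$. By Eq.~(\ref{jac}), the relevant couplings $r$, $K$, and $\rho$ can still be tuned to their critical values.

With the scaling $\Omega\sim q\sim k^2$, Eq.~(\ref{action}) contains every relevant or marginal term allowed by $U(1)$ and the lattice symmetries in three dimensions. The universality class is therefore decided by the flow of $u$ and $\gamma$. We give $\psi$ a number $N$ of complex components, with $N=1$ in the physical case. At criticality we rescale $\Gamma$ to
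\begin{equation}
\Gamma=(\Omega+i\gamma k^2)^2+q^2+k^4,
\label{normal}
\end{equation}
so that $a=b=1$, $c=\gamma$, and $\sigma=1-\gamma^2$.

Our first expansion keeps time and the two transverse directions fixed, and lets $x$ have $m$ components. The interaction then has dimension $\epsilon=1-m/2$, and the physical case is $\epsilon=1/2$. At $\gamma=0$ the propagator in this family of dimensions is known to be Gaussian in $x$ \cite{mc,ds}. We use the position-space method of Ref.~\cite{ds}, and find that the Gaussian form survives at any $|\gamma|<1$.

Let $X=(\tau,\bm r_\perp,x)$, $R=(\tau^2+r_\perp^2)^{1/2}$, $\cos\theta=\tau/R$, and $w=\gamma\cos\theta$. The contour shift $\Omega\to\Omega-i\gamma k^2$ crosses no pole. The integral over $\Omega$ and $\bm q$ then gives $e^{-k^2R(1+w)}/(4\pi R)$, so that
\begin{equation}
G(X)=\frac{\exp\{-x^2/[4R(1+w)]\}}{4\pi R\,[4\pi R(1+w)]^{m/2}}.
\label{G}
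\end{equation}
Reversing $X$ changes the sign of $w$. The leading flow equations follow from the logarithmic divergences at $m=2$. We extract them from a shell $dR/R=d\ell$, with $\ell$ increasing toward low energy. The angular average $\langle\cdots\rangle$ is uniform in $w$ between $-\gamma$ and $\gamma$.

The particle-hole bubble $\int G(X)G(-X)$ contributes $d\ell/(32\pi^2)$. The particle-particle bubble $\int G(X)^2$ contributes the same amount multiplied by
\begin{equation}
A(\gamma)=\Big\langle\frac1{1+w}\Big\rangle
=\frac{\operatorname{artanh}\gamma}{\gamma}.
\end{equation}
They enter the vertex with weights $N+3$ and $1$. The first also renormalizes $r$, with weight $N+1$. For $g=u/(4\pi)^2$ we obtain
\begin{align}
\frac{dg}{d\ell}&=\epsilon g-\frac{N+3+A(\gamma)}2\,g^2,\label{gflow}\\
\frac{dr}{d\ell}&=\Big(2-\frac{N+1}2\,g\Big)r .
\end{align}

The derivative terms are first renormalized at two loops, by the Fourier transform of $-(N+1)u^2G(X)^2G(-X)$. The Gaussian integral over $x$ gives
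\begin{equation}
\int d^2x\,e^{-ik\cdot x}G(X)^2G(-X)=\frac{W\,e^{-k^2RY}}{(4\pi R)^5},
\end{equation}
where
\begin{equation}
W=\frac1{(1+w)(3-w)},\qquad Y=\frac{1-w^2}{3-w}.
\end{equation}
We multiply by $e^{i\Omega\tau-i\bm q\cdot\bm r_\perp}$ and expand the exponentials in $R$. The zeroth and first orders shift the critical values of $r$, $K$, and $\rho$. The second order is logarithmic:
\begin{align}
\frac{d\Gamma}{d\ell}=\frac{N+1}2g^2\Big\langle W\Big[&(\Omega\cos\theta+ik^2Y)^2\notag\\
&+\tfrac12q^2\sin^2\theta\Big]\Big\rangle .
\label{sunset}
\end{align}
This gives the changes of $a$, $c$, and $\sigma$. Since $\gamma/\sqrt{1-\gamma^2}=c/\sqrt{a\sigma}$, we arrive at
\begin{align}
\frac{d\gamma}{d\ell}&=\frac{N+1}2\,g^2\,\gamma(1-\gamma^2)F(\gamma),
\label{gammaflow}\\
F(\gamma)&=\frac{\langle wWY\rangle}{\gamma^2}
-\frac{\langle w^2W\rangle}{2\gamma^2}
+\frac{\langle WY^2\rangle}{2(1-\gamma^2)} .
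\end{align}
The averages are elementary, because
\begin{align}
wWY&=-1+\frac5{3-w}-\frac6{(3-w)^2},\notag\\
w^2W&=-1+\frac{1}{4(1+w)}+\frac{9}{4(3-w)},\notag\\
WY^2&=-1+\frac8{3-w}-\frac{20}{(3-w)^2}+\frac{16}{(3-w)^3}.
\label{partial}
\end{align}
With $B=\gamma^{-1}\operatorname{artanh}(\gamma/3)$, the result is
\begin{align}
F&=\frac1{\gamma^2}\Big[\frac{31B-A}8-\frac12-\frac6{9-\gamma^2}\Big]\notag\\
&\quad+\frac{1}{2(1-\gamma^2)}
\Big[8B-1-\frac{20}{9-\gamma^2}+\frac{48}{(9-\gamma^2)^2}\Big].
\label{F}
\end{align}

This function has exactly one zero in $(0,1)$. To see this, expand Eq.~(\ref{partial}) in $w$ and use $\langle w^{2j}\rangle=\gamma^{2j}/(2j+1)$. Then $F=\sum_{j\ge0}F_j\gamma^{2j}$, with
\begin{align}
F_j&=\frac{S_j}2-\frac1{8(2j+3)}\Big[1+\frac{32j+17}{3^{2j+3}}\Big],\notag\\
S_j&=-1+4\sum_{l=0}^j\frac{(4l-7)(2l-1)}{(2l+1)\,3^{2l+3}} .
\end{align}
The first two coefficients are $F_0=-4/81$ and $F_1=-8/405$. For $j\ge1$, $S_j$ increases from $S_1=5/243$, while the subtracted term decreases to zero. The coefficients therefore change sign once and tend to a positive limit. Let $j_0$ be the first index with $F_{j_0}\ge0$. Every term of $\gamma^{-2j_0}F$ is nondecreasing, and the sum rises from $-\infty$ to $+\infty$ with positive slope. Hence there is a single simple zero $\gamma_c$. Equation (\ref{F}) gives $F(0.96)\simeq-0.021$, $F(0.97)\simeq0.012$, and
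\begin{equation}
\gamma_c\simeq0.967 .
\end{equation}

The flow at small $\epsilon$ is now determined. The coupling $g$ relaxes at a rate $\epsilon$ to $g_*(\gamma)=2\epsilon/[N+3+A(\gamma)]$, where
\begin{equation}
\frac1{\nu(\gamma)}=2-\frac{(N+1)\epsilon}{N+3+A(\gamma)} .
\label{nu}
\end{equation}
At one loop this is a line of fixed points with varying exponents, so a one-loop calculation cannot decide the universality class. Equation (\ref{gammaflow}) moves the system along the line at a rate of order $\epsilon^2$.

For $|\gamma|<\gamma_c$ the asymmetry decreases monotonically to zero, and particle-hole symmetry emerges. The end point is the fixed point of Ref.~\cite{zheng}, that is, the classical uniaxial $O(2N)$ Lifshitz point in four dimensions. Near it $\gamma\propto e^{y_\gamma\ell}$, with
\begin{equation}
y_\gamma=-\frac{8(N+1)}{81(N+4)^2}\,\epsilon^2+O(\epsilon^3).
\label{yeps}
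\end{equation}
As a check, Eq.~(\ref{sunset}) gives at this point the anomalous dimensions
\begin{align}
\eta_{L2}&=\frac{d\ln b}{d\ell}=\frac{2(N+1)}{9(N+4)^2}\epsilon^2,\notag\\
\eta_{L4}&=2\frac{d\ln\sigma}{d\ell}=-\frac23\eta_{L2}.
\end{align}
Both agree with the known values at $m=2$ \cite{sak,mc,ds}.

At $\gamma=\pm\gamma_c$ there are two new fixed points, which are exchanged by particle-hole conjugation. Each has one additional relevant direction, since $F'(\gamma_c)>0$. For $N=1$ they have $1/\nu\simeq2-0.33\epsilon$, compared with $2-0.4\epsilon$ at $\gamma=0$.

For $|\gamma|>\gamma_c$ the asymmetry grows toward the stability limit $|\gamma|=1$. The system then does not reach the symmetric fixed point, even though Landau theory predicts a tricritical point at the tip. Our expansion fails very close to $|\gamma|=1$, and we do not determine where this flow ends.

The sign of $y_\gamma$ results from terms of both signs, so we test it in a second expansion. We set $m=1$, which is exactly three spatial dimensions, and expand in $1/N$. The problem at $\gamma=0$ was solved by Shpot, Pis'mak, and Diehl \cite{spd}. We add the asymmetry to first order.

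Write $Q=(\bm P,k)$ with $\bm P=(\Omega,\bm q)$. Up to a constant, the self-energy at order $1/N$ is
\begin{equation}
\delta\Gamma(Q')=\int\frac{d^3P\,dk}{(2\pi)^4}\,
\frac{G(Q+Q')}{N\,\Pi(Q)},
\label{largeN}
\end{equation}
where $\Pi$ is the Fourier transform of $G(X)G(-X)$. This product is even in $\gamma$ by Eq.~(\ref{G}), so $\Pi$ can be evaluated at $\gamma=0$. The transform over $x$ is $e^{-k^2R/2}/[(4\pi R)^2(8\pi R)^{1/2}]$, and the radial integral gives
\begin{equation}
\Pi^{-1}=4\sqrt2\,\pi\Big(k^2+\sqrt{k^4+4P^2}\Big)^{1/2}.
\end{equation}

To first order, $G=G_0+i\gamma k^2\partial_\Omega G_0$ with $G_0=(P^2+k^4)^{-1}$. We expand Eq.~(\ref{largeN}) in $Q'$ and average over the direction of $\bm P$. The changes of $\ln a$, $\ln\sigma$, and $\ln c$ are then integrals of $(N\Pi)^{-1}$ times, respectively,
\begin{equation}
\tfrac16\nabla_P^2G_0,\qquad\tfrac1{24}\partial_k^4G_0,\qquad
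\tfrac1{12}\partial_k^2\big(k^2\nabla_P^2G_0\big).
\end{equation}
Here $\nabla_P^2G_0=2G_0^2-8k^4G_0^3$. Let $I_j\,d\ell$ be the integral of $k^{4j-8}G_0^j/(N\Pi)$ over a shell $dk/k=d\ell/2$. Carrying out the derivatives gives
\begin{align}
d\ln a/d\ell&=\tfrac13I_2-\tfrac43I_3,\notag\\
d\ln\sigma/d\ell&=-I_2+68I_3-288I_4+256I_5,\notag\\
d\ln c/d\ell&=\tfrac13I_2-\tfrac{88}3I_3+136I_4-128I_5 .
\label{three}
\end{align}
The first two integrands agree with those of Ref.~\cite{spd}.

The substitution $P^2=k^4\xi^2(1+\xi^2)$ makes the integrals rational:
\begin{equation}
I_j=\frac2{\pi^2N}\int_0^\infty
\frac{\xi^2(1+\xi^2)(1+2\xi^2)}{(1+\xi^2+\xi^4)^j}\,d\xi .
\end{equation}
Contour integration gives
\begin{equation}
\int_0^\infty\frac{\lambda\,(1+2\xi^2)}{\lambda+\xi^2+\xi^4}\,d\xi
=\frac\pi2\sqrt{\lambda+2\lambda^{3/2}} .
\end{equation}
Expanding both sides in powers of $1-\lambda$, we find
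\begin{equation}
(I_2,I_3,I_4,I_5)=\frac{\sqrt3}{\pi N}
\Big(\frac23,\frac7{72},\frac{19}{432},\frac{17}{648}\Big).
\end{equation}
In units of $\sqrt3/(\pi N)$, the three lines of Eq.~(\ref{three}) equal $5/54$, $-1/162$, and $-1/162$. Therefore
\begin{equation}
y_\gamma=\frac d{d\ell}\ln\frac c{\sqrt{a\sigma}}
=-\frac{4\sqrt3}{81\pi N}+O(N^{-2}).
\label{yN}
\end{equation}
The asymmetry is again irrelevant. The two expansions also agree in size. At large $N$ and $\epsilon=1/2$, Eq.~(\ref{yeps}) gives $-0.025/N$, and Eq.~(\ref{yN}) gives $-0.027/N$.

\section{collective excitations}

We now ask how $\gamma$ appears in the spectrum. Outside the critical region, or to lowest order in $\epsilon$ with running parameters, the excitations are the zeros of $\Gamma$ in Eq.~(\ref{action}). Completing the square in $\omega$ and absorbing shifts into $r$ and $\rho$, we obtain the particle and hole energies
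\begin{equation}
E_{p,h}=\sqrt{r+\rho k^2+k^4+q^2}\pm(\gamma k^2-\delta\mu)
\label{spectrum}
\end{equation}
in the units of Eq.~(\ref{normal}), with $\delta\mu=-K/2$.

At the tip tricritical point, $E_{p,h}=(1\pm\gamma)k^2$ along the shaking axis. Both branches are quadratic, as in Ref.~\cite{miao}, but their masses differ:
\begin{equation}
\frac{m_h}{m_p}=\frac{1+\gamma}{1-\gamma}.
\end{equation}
At the fixed point $\gamma_c$ this ratio is universal, and equals about $60$ at leading order in $\epsilon$.

Near the symmetric fixed point, $m_h/m_p-1$ vanishes with the probing energy $E$ as $E^{|y_\gamma|}$. For $N=1$, Eq.~(\ref{yeps}) gives $|y_\gamma|\simeq0.002$, and a direct extrapolation of Eq.~(\ref{yN}) gives $0.03$. With either estimate, lowering $E$ by three decades reduces a small $\gamma$ by less than $20\%$. An experiment will therefore see nearly the bare mass ratio, together with the effective exponent (\ref{nu}). That exponent is insensitive to a moderate asymmetry: for $|\gamma|\le1/2$ its one-loop value differs from $5/9$ by less than $0.002$.

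The asymmetry also changes the shape of the lobe. In Eq.~(\ref{spectrum}) the particle and hole bands lose their curvature at $\rho=\mp2\gamma\sqrt r$, so the two sides of the lobe become tricritical at different hoppings. On the lattice, for $t'=0$ and $z\to\infty$, Eq.~(\ref{third}) gives the whole tricritical line along the lobe boundary:
\begin{equation}
t_1/t_2=4-60f(\mu+1)\,t_2^2+O(t_2^3).
\end{equation}
This replaces the mean-field condition $t_1=4t_2$.

The same expansion applies to the single chain of Ref.~\cite{miao}, with no large-$z$ limit. Its poles lie at $\zeta=n+1+O(t_2)$ and $\zeta=n+O(t_2)$. By Eq.~(\ref{fpoles}), the band curvatures at $k=0$ vanish at
\begin{align}
(t_1/t_2)_p&=4-120\,n(2n+1)\,t_2^2+O(t_2^3),\notag\\
(t_1/t_2)_h&=4-120\,(n+1)(2n+1)\,t_2^2+O(t_2^3).
\end{align}
Between these values the particle band has two minima, while the hole band has only one.

Finally, for $\rho<0$ the gap $E_p+E_h$ in Eq.~(\ref{spectrum}) closes at $r=\rho^2/4$ and $k_c^2=-\rho/2$. There
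\begin{equation}
E_{p,h}=|k^2-k_c^2|\pm(\gamma k^2-\delta\mu).
\end{equation}
Both energies are nonnegative only if $\delta\mu=\gamma k_c^2$. For $\rho>0$ the tip lies at $\delta\mu=0$. The chemical potential of the tip, which is constant in the mean-field theory of Ref.~\cite{miao}, thus has a kink at the tricritical point at this order.

\section{conclusion}

We have shown that the tricritical point at the tip of a Mott lobe survives beyond mean-field theory, and that it carries a marginal particle-hole asymmetry, given by Eq.~(\ref{gamma}). The asymmetry is irrelevant at the symmetric Lifshitz fixed point, both at two loops and at order $1/N$ in three dimensions. With NNN hopping alone it is small, so the lattice model belongs to the predicted universality class through an emergent symmetry. Density-assisted hopping can drive the system past a new asymmetric fixed point and out of this class. The unequal masses and the split tricritical points provide ways to measure $\gamma$.

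The microscopic results are controlled for weak hopping along the shaking axis and large transverse coordination number, so the numbers quoted for the cubic lattice are estimates. The flow equations do not depend on the lattice, but their use at $N=1$ and $\epsilon=1/2$ is an extrapolation, and $\gamma_c$ is known only at leading order in $\epsilon$. We have not determined the fate of the flow beyond $\gamma_c$, or whether fluctuations make the MI-$Z_2$SF transition weakly first order away from the tricritical point.

\end{document}
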